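\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hc}{\hat c_2}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Chern number inequalities for canonical flips in dimension 3}
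\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flip $X\dashrightarrow X^+$ of a projective threefold with canonical singularities is shown to increase the orbifold Chern number $c_1\cdot\hc$ by an explicit positive amount. For terminal $X$ the increase is at least $3\sum_C(-K_X\cdot C)$, summed over the flipping curves, and the constant $3$ is optimal. We also treat divisorial contractions to curves. As an application, if $Y$ is obtained by the minimal model program from a canonical threefold with nef anti-canonical divisor, then $\hc(Y)$ is non-negative on all movable divisors. In particular $c_1(Y)\cdot\hc(Y)\geq0$, which answers a question of Xie.
\end{abstract}

\maketitle

\section{Introduction}

The minimal model program simplifies a projective threefold by flips and divisorial contractions. To carry numerical information from one end of the program to the other, one has to know what each step does to the Chern numbers. This article concerns $c_1\cdot c_2$. On a smooth threefold it equals the birational invariant $24\chi(\cO_X)$, but singularities add a correction term.

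\begin{thm}[Kawamata \cite{Kaw86}, Reid \cite{YPG}]\label{RR}
Let $X$ be a projective terminal threefold whose basket consists of points of indices $r_i$, and put $F(X)=\sum_i(r_i-1/r_i)$. Then
\[c_1(X)\cdot c_2(X)=24\chi(\cO_X)-F(X).\]
\end{thm}

In his work on the pseudo-effectivity of $c_2$, Xie raised the following questions. The second was proposed as a step towards the first.

\begin{ques}[{\cite[Problem 3.8]{Xie}}]\label{Qnef}
Let $Y$ be reached by flips and divisorial contractions from a $\bQ$-factorial projective terminal threefold $X_0$, where $-K_{X_0}$ is nef of numerical dimension $2$ and $q(X_0)=0$. Is $c_1(Y)\cdot c_2(Y)\geq0$?
\end{ques}

\begin{ques}[{\cite[Problems 3.12, 3.13]{Xie}}]\label{Qstep}
Is $F$ non-increasing under terminal flips and under terminal divisorial contractions to curves?
\end{ques}

J.-J. Chen \cite{Chen17} answered Question \ref{Qstep} for flips and for irreducible divisorial extremal neighborhoods, using the classification of Koll\'ar and Mori. The published version \cite{Chen20} proves that the inequality is strict for terminal flips, and covers all terminal elementary contractions of a divisor to a curve. This does not settle Question \ref{Qnef}, because contracting a divisor to a point can increase $F$ \cite[Example 3.11]{Xie}. The case $Y=X_0$ is in \cite[Corollary 6.2]{KMM04}, and Ou \cite{Ou} has since proved that $c_2(X_0)$ is pseudo-effective. However, pseudo-effectivity only controls the intersection with nef divisors, and $-K_Y$ need not be nef.

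We approach Question \ref{Qnef} through the small modifications of $Y$. These turn out to be canonical, though they need not be terminal. So we extend Chen's theorem beyond terminal singularities, and we make it quantitative. Let $\hc$ be the orbifold second Chern class, which equals $c_2$ when the singularities are isolated. For a curve $C\subset X$, let $g_C$ be the order of the local fundamental group of $X$ at a general point of $C$. We prove the following, where the sums run over the flipping curves.

\begin{enumerate}
\item Every flip of a projective canonical threefold satisfies
\[c_1(X^+)\cdot\hc(X^+)-c_1(X)\cdot\hc(X)>2\sum_C\frac{-K_X\cdot C}{g_C}\]
(cf. Theorem \ref{canflip}). For klt flips the left side can be negative.
\item Every terminal flip satisfies
\[c_1(X^+)\cdot c_2(X^+)-c_1(X)\cdot c_2(X)\geq3\max\Big\{\sum_C(-K_X\cdot C),\ \frac1{\mu_X}\Big\},\]
where $\mu_X$ is the largest index of a point on the flipping curves (cf. Theorem \ref{termflip}). The constant $3$ is optimal.
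\item If a klt divisorial contraction $X\to Y$ to a curve is smooth along its general non-trivial fiber, in the sense that $X$ is smooth there, then $c_1(X)\cdot\hc(X)\leq c_1(Y)\cdot\hc(Y)$ (cf. Theorem \ref{div}).
\item If $X_0$ is canonical with $-K_{X_0}$ nef, and $X_0\dashrightarrow Y$ is a birational contraction to a $\bQ$-factorial projective threefold, then $\hc(Y)\cdot D\geq0$ for every $D$ in the closed movable cone (cf. Theorem \ref{movable}). This answers Question \ref{Qnef} affirmatively, with no condition on the numerical dimension or the irregularity.
\end{enumerate}
In (1) we get the constant $3$, with $\geq$ in place of $>$, whenever no flipping curve lies in the relative base locus of $|{-K_X}|$. We do not know whether this holds for all canonical flips. The invariant $\sum r_i$, which is also studied in \cite{Chen17}, is not considered here.

The proofs of (1), (3) and (4) use no classification. Their main tool is a lower bound for $c_2$ on a divisor passing through the singular points of a reflexive sheaf (cf. Proposition \ref{key}). It rests on the idea, due to Wahl \cite{Wahl} and developed by Langer \cite{Lan00,Lan26}, of measuring Chern classes on normal surfaces by symmetric powers. For (2) we also need two theorems of Koll\'ar and Mori \cite{KM92}, on general elephants and on flips in families.

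\section{Preliminaries and notations}

The ground field is $\bC$, and we follow the terminology of \cite{KM98}. Varieties are not assumed $\bQ$-factorial, nor contractions extremal, unless we say so. A pull-back is often denoted by the same letter as the original. Weil divisors on normal surfaces are intersected in Mumford's sense.

\subsection{Orbifold Chern classes}

Let $Z$ be a normal projective threefold and $\cE$ a sheaf which is locally free outside a finite set $\Sigma$. Then $c_2(\cE)$ is defined in $A_1(Z\setminus\Sigma)=A_1(Z)$, so it can be intersected with $\bQ$-Cartier divisors.

Outside a finite set, a projective klt threefold $X$ is locally analytically the product of $\bC$ with the quotient of $\bC^2$ by a finite linear group without reflections (cf. \cite[Section 9]{GKKP}). We call $\bC\times\bC^2$ a \emph{chart}. At a general point of a curve $C$ the group has order $g_C$.

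A finite cover $\gamma\colon\hat X\to X$ with $\hat X$ normal is \emph{adapted} if, outside a finite set, it lifts locally to the charts. Adapted covers exist, and a normal finite cover of an adapted cover is adapted (cf. \cite[Section 2]{Mum83}, \cite[Section 3]{GKPT}). For a coherent sheaf $\cG$ on $X$, the sheaf $\hat\cG=(\gamma^*\cG)^{\vee\vee}$ is then locally free outside a finite set, and
\[\hc(\cG)\cdot D=\frac1{\deg\gamma}\,c_2(\hat\cG)\cdot\gamma^*D\]
does not depend on $\gamma$. With this convention $\hc(\cG)=\hc(\cG^{\vee\vee})$. We put $\hc(X)=\hc(\Omega_X)$. Outside a finite set, $\hat\Omega_X$ is locally the pull-back of the cotangent bundle of a chart.

\subsection{Restriction to a special divisor}

The first lemma is well known.

\begin{lem}\label{surfRR}
On a normal projective surface $S$, the difference $\chi(\cO_S(L))-\frac12L\cdot(L-K_S)$ is bounded as $L$ runs over all Weil divisors.
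\end{lem}
\begin{proof}
Let $h\colon\tilde S\to S$ be a log resolution and $\tilde L=\lfloor h^*L\rfloor$, so that $h_*\cO(\tilde L)=\cO_S(L)$. The divisor $h^*L-\tilde L$ is exceptional with coefficients in $[0,1)$. Hence $\chi(\cO(\tilde L))=\frac12L\cdot(L-K_S)+O(1)$, and $\tilde L$ has bounded degrees on the exceptional curves. Choose an exceptional divisor $B\geq0$ such that $\tilde L-B-K_{\tilde S}$ is $h$-nef for every $L$. By vanishing, $R^1h_*\cO(\tilde L)$ has length $h^1(B,\tilde L|_B)$, which is bounded.
\end{proof}

\begin{prop}\label{key}
Let $Z$ be a normal projective threefold. Let $\cE$ be a reflexive sheaf of rank $r$, locally free outside a finite set $\Sigma$, such that $c_1(\cE)$ is $\bQ$-Cartier. Let $H\subset Z$ be a prime Cartier divisor, and $\nu\colon S\to H$ a birational morphism from a normal projective surface with $\nu^{-1}(\Sigma)$ finite. Take a full flag of saturated subsheaves of $(\nu^*\cE)^{\vee\vee}$, and let $L_1,\dots,L_r$ be the first Chern classes of its quotients. Then
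\[c_2(\cE)\cdot H\geq\sum_{i<j}L_i\cdot L_j.\]
\end{prop}
\begin{proof}
Put $\cF_n=(\operatorname{Sym}^n\cE)^{\vee\vee}$ and $\cG_n=(\nu^*\cF_n)^{\vee\vee}$. They have rank $R_n=O(n^{r-1})$. Put $P_n=n^{r+1}/(r+1)!$. Since $c_1(\cE)^2\cdot H=(\sum L_i)^2$, it suffices to prove
\begin{equation}\label{sandwich}
P_n\,(c_1^2-c_2)(\cE)\cdot H-O(n^r)\leq\chi(\cG_n)\leq P_n\sum_{i\leq j}L_i\cdot L_j+O(n^r).
\end{equation}

Outside a finite subset of $S$ the flag consists of subbundles. So $\cG_n$ has a saturated filtration whose quotients are subsheaves of finite colength in the sheaves $\cO_S(\sum k_iL_i)$, where $k_i\geq0$ and $\sum k_i=n$. Summed over all such $k$, the numbers $k_i^2$ give $2P_n+O(n^r)$, and the numbers $k_ik_j$ with $i\neq j$ give $P_n+O(n^r)$. Thus Lemma \ref{surfRR} yields the upper bound.

For the lower bound, note that the morphism from $S$ to the normalization of $H$ is an isomorphism over a neighborhood of $\Sigma$. By the projection formula, replacing $S$ by this normalization changes $\chi(\cG_n)$ by a fixed multiple of $R_n$. So assume that $\nu$ is finite.

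Write $H\sim H_1-H_2$, where $H_1,H_2$ are general very ample divisors. They miss $\Sigma$. As $\cF_n$ is torsion-free, asymptotic Riemann--Roch on $\bP(\cE|_{H_i})$ gives
\[\chi(\cF_n|_H)=\chi(\cF_n|_{H_1})-\chi(\cF_n(-H)|_{H_2})=P_n\,(c_1^2-c_2)(\cE)\cdot H+O(n^r).\]
As $\cF_n$ is $S_2$, its restriction to $H$ is torsion-free. We get an exact sequence
\[0\to\cF_n|_H\to\nu_*\cG_n\to\cC_n\to0,\]
where $\cC_n$ agrees with $\cF_n\otimes\cC_0$ outside $\Sigma$, and $\cC_0=\nu_*\cO_S/\cO_H$ has support of dimension at most one.

Fix a sufficiently ample $M$ and a map $\cO_Z(-M)^{\oplus r}\to\cE$ which is an isomorphism at the generic point of every curve in the support of $\cC_0$. Its symmetric powers induce maps $\cC_0(-nM)^{\oplus R_n}\to\cC_n$ whose cokernels have finite length. These maps are surjective on $H^1$, so
\[\chi(\cC_n)\geq-R_n\,h^1(\cC_0(-nM))=-O(n^r).\]
This proves the lower bound in \eqref{sandwich}.
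\end{proof}

\section{Flipping contraction}

In this section $f\colon X\to Y$ and $f^+\colon X^+\to Y$ are small birational morphisms of normal projective threefolds, not isomorphisms, and $X$ is canonical. A superscript $+$ denotes the proper transform on $X^+$. We are given a $\bQ$-divisor $D$ such that $D$ is $f$-ample and $-D^+$ is $f^+$-ample. We assume that either $D=-K_X$ (a \emph{flip}) or $K_Y$ is $\bQ$-Cartier (a \emph{flop}). In both cases $X^+$ is canonical. Our aim is to estimate
\[\Delta(D)=\hc(X^+)\cdot D^+-\hc(X)\cdot D.\]
The expression $\Delta$ is linear. It vanishes on pull-backs from $Y$, since these can be moved off the exceptional curves. A flipping curve $C$ is called \emph{non-fixed} if, over a neighborhood of $f(C)$, some member of $|{-K_X}|$ does not contain $C$.

Fix a very ample divisor $L=mD+f^*H$ with $m>0$ and $L^+$ Cartier. Let $W$ be the normalized graph of $X\dashrightarrow X^+$, with projections $p$ and $q$, and put $G=q^*L^+-p^*L$. Then $G$ is exceptional and $-G$ is ample over $Y$. By the negativity lemma \cite[Lemma 3.39]{KM98}, $G$ is effective with support $p^{-1}(\Exc f)$. Moreover
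\begin{equation}\label{tau}
p^*K_X-q^*K_{X^+}=\tau G,
\end{equation}
where $\tau=1/m$ for a flip and $\tau=0$ for a flop.

Choose a finite extension of $\bC(X)$, of degree $d$, in which the normalizations $\hat X$ and $\hat X^+$ are both adapted. Let $\hat W$ be the normalization of $W$ in it. Introduce a symbol $\theta$, and define sheaves on $\hat X$ and $\hat X^+$ locally by
\[\cV=\hat\Omega_X\oplus\cO\cdot(\theta+d\log\phi),\qquad\cV^+=\hat\Omega_{X^+}\oplus\cO\cdot(\theta+d\log\phi^+),\]
where $\phi,\phi^+$ are local equations of $L$ on $X$ and of $L^+$ on $X^+$. These are the Atiyah extensions of $L$ and $L^+$. They have the Chern classes of $\hat\Omega_X$ and $\hat\Omega_{X^+}$, and they coincide away from the exceptional curves.

Let $E$ be a component of $G$ on $\hat W$, and put $v=\ord_E$. Since $\hat W\to X\times X^+$ is finite, $E$ maps onto a product $C\times C^+$ of exceptional curves. We work analytically near a general point of $E$. Choose coordinates $(t,y_1,y_2)$ and $(u,x_1,x_2)$ on charts of $X$ and $X^+$ in which $C$ and $C^+$ are given by $y_1=y_2=0$ and $x_1=x_2=0$. Choose a local equation $z$ of $E$ with $\phi^+/\phi=z^{v(G)}$. Then $(t,u,z)$ are coordinates on $\hat W$. Define integers $a_1,a_2,b_1,b_2$ by $a_2=\min v(x_i)$, $b_2=\min v(y_i)$ and
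\begin{equation}\label{jac}
\begin{aligned}
du\wedge dx_1\wedge dx_2&=(\text{unit})\,z^{a_1+a_2}\,dt\wedge du\wedge d\log z,\\
dt\wedge dy_1\wedge dy_2&=(\text{unit})\,z^{b_1+b_2}\,dt\wedge du\wedge d\log z.
\end{aligned}
\end{equation}
They depend only on $E$, and \eqref{tau} gives
\begin{equation}\label{sum}
a_1+a_2-b_1-b_2=\tau\,v(G).
\end{equation}

\begin{lem}\label{position}
We have $a_1\geq a_2>0$ and $b_1\geq b_2>0$. At the generic point of $E$, the pull-back of $\cV$ has a basis $e_1,\dots,e_4$ such that
\[z^{a_1}e_1,\quad z^{a_2}e_2,\quad z^{-b_2}e_3,\quad z^{-b_1}e_4\]
is a basis of the pull-back of $\cV^+$. Here $z$ may be any uniformizer.
\end{lem}
\begin{proof}
The assertion concerns elementary divisors, so it can be checked analytically. Put $\vartheta=\theta+d\log\phi$ and $\vartheta^+=\theta+d\log\phi^+$. Then $\vartheta^+-\vartheta=v(G)\,d\log z$. Hence the free module with basis $dt,du,d\log z,\vartheta$ is the direct sum of $P=\langle dt,\vartheta\rangle$ and $P^+=\langle du,\vartheta^+\rangle$.

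The module $\cV$ is generated by $P$, $dy_1$ and $dy_2$, and
\[dy_i\equiv\frac{\partial y_i}{\partial u}\,du+\frac z{v(G)}\frac{\partial y_i}{\partial z}\,\vartheta^+\pmod P.\]
The least valuation of an entry of this $2\times2$ matrix is $b_2$. Its determinant has valuation $b_1+b_2$ by \eqref{jac}. Thus $b_1\geq b_2$, and $\cV$ is the direct sum of $P$ and a submodule of $P^+$ with elementary divisors $z^{b_2},z^{b_1}$. By symmetry, $a_1\geq a_2$, and $\cV^+$ is the direct sum of $P^+$ and a submodule of $P$ with elementary divisors $z^{a_2},z^{a_1}$.
\end{proof}

The next lemma is the only place where canonical singularities, rather than klt singularities, are needed.

\begin{lem}\label{weights}
We have $a_2\leq b_1+b_2$. If $C$ is a non-fixed flipping curve, then also $b_1+b_2\leq a_1$.
\end{lem}
\begin{proof}
For a flop the claim follows from \eqref{sum}, so consider a flip. Every divisor $E_0$ with center $C^+$ on $X^+$ has discrepancy
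\[a(E_0,X^+)=a(E_0,X)+\tfrac1m\ord_{E_0}G>0.\]
Hence $X^+$ is smooth at the generic point of $C^+$. Now let $E_0$ come from the blow-up of $C^+$, and let $T\in|L|$ be general. Then $v(T^+)=v(G)$, and
\[\operatorname{mult}_{C^+}T^+=\ord_{E_0}G=m\,(1-a(E_0,X))\leq m.\]
So some derivative in $x_1,x_2$, of order at most $m$, of a local equation of $T^+$ has valuation $0$.

By the matrix computation in Lemma \ref{position}, the module $\langle du,dx_1,dx_2\rangle$ contains $z^{a_1}\langle dt,du,d\log z\rangle$. Dually, $z^{a_1}\partial/\partial x_i$ is a regular vector field on $\hat W$ tangent to $E$. Thus $\partial/\partial x_i$ lowers valuations by at most $a_1$, and we conclude that $v(G)\leq ma_1$. By \eqref{sum} this means $a_2\leq b_1+b_2$.

Suppose that $\Theta\in|{-K_X}|$ does not contain $C$. Then $v(\Theta^+)=\tau\,v(G)>0$ by \eqref{tau}. So $\Theta^+$ contains $C^+$, and $v(\Theta^+)\geq a_2$. By \eqref{sum} this means $a_1\geq b_1+b_2$.
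\end{proof}

\begin{thm}\label{canflip}
For a flip or a flop of a projective canonical threefold as above,
\[\hc(X^+)\cdot D^+-\hc(X)\cdot D\geq2\sum_{C\subset\Exc f}\frac{D\cdot C}{g_C}.\]
For a flip the inequality is strict. If all flipping curves are non-fixed, the displayed inequality holds with $3$ in place of $2$.
\end{thm}
\begin{proof}
It is enough to prove these statements for $L$ in place of $D$.

\step{Step 1. Reduction to a local estimate.}
Let $T\in|L|$ be general. It meets each exceptional curve $C$ transversally in $L\cdot C$ general points. By Bertini's theorem, its preimages $\hat T\subset\hat X$ and $S\subset\hat W$ are normal irreducible surfaces, and $\cV$ is locally free along $\hat T$. The pull-back $\hat T^+$ of $T^+$ is a prime Cartier divisor on $\hat X^+$. Since $T$ is finite over $Y$, the morphism $S\to\hat T^+$ is finite and birational.

Let $\Pi\subset\hat T$ be the finite set over $T\cap\Exc f$. The birational morphism $\pi\colon S\to\hat T$ is an isomorphism away from $\Pi$, and its exceptional curves are the components of the intersections $S\cap E$. At a general point of such a curve, $S$ is transversal to $E$, and both \eqref{jac} and the bases of Lemma \ref{position} are valid. Let $A_i$ and $B_i$ be the $\pi$-exceptional divisors whose coefficients along $S\cap E$ are $a_i$ and $b_i$. Put
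\[(\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_4)=(A_1,A_2,-B_2,-B_1).\]

Choose rational sections $s_1,\dots,s_4$ of $\cV|_{\hat T}$ which are regular at the points of $\Pi$ and have general values there. They define a flag. Replace $\hat T$ and $S$ by the same normalized blow-up, centered away from $\Pi$, so that this becomes a flag of subbundles of $\cV$. Let $N_1,\dots,N_4$ be its quotients. Then
\[d\,\hc(X)\cdot L=\sum_{i<j}N_i\cdot N_j.\]

Let $L_1,\dots,L_4$ be the classes that the same flag defines for $\cV^+$ on $S$. We claim that $L_i=\pi^*N_i-\Lambda_i$. Fix an exceptional curve of $\pi$, and let $\lambda_1\geq\dots\geq\lambda_4$ be the coefficients of the $\Lambda_i$ along it. By generality, the coefficient of $e_1\wedge\dots\wedge e_k$ in $s_1\wedge\dots\wedge s_k$ is a unit at its generic point. So the least $l$ with $z^ls_1\wedge\dots\wedge s_k\in\bigwedge^k\cV^+$ is $\lambda_1+\dots+\lambda_k$. This proves the claim.

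The points of $\hat T^+$ where $\cV^+$ is not locally free lie over $\Exc f^+$, and $S\to\hat T^+$ is still finite there. Proposition \ref{key} therefore gives
\[d\,\hc(X^+)\cdot L^+\geq\sum_{i<j}N_i\cdot N_j+\sum_{i<j}\Lambda_i\cdot\Lambda_j.\]
Consequently
\begin{equation}\label{local}
\Delta(L)\geq\sum_{x\in T\cap\Exc f}\kappa_x,
\end{equation}
where $\kappa_x$ is the contribution of the curves over $x$ to $\frac1d\sum_{i<j}\Lambda_i\cdot\Lambda_j$.

\step{Step 2. Projection onto $G$.}
Fix $x\in T\cap C$. From now on, we keep only the parts over $x$ of $A_i$, $B_i$, $\Lambda_i$ and $G|_S$. On divisors over $x$, the form $\langle\Lambda,\Lambda'\rangle=-\frac1d\Lambda\cdot\Lambda'$ is positive definite. Since $-G$ is $\pi$-ample, $\langle\Lambda,G\rangle>0$ for every effective $\Lambda\neq0$. Put
\[\alpha_i=\frac{\langle A_i,G\rangle}{\|G\|},\qquad\beta_i=\frac{\langle B_i,G\rangle}{\|G\|},\qquad\sigma=\beta_1+\beta_2,\qquad\delta=\tau\|G\|.\]
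By \eqref{sum} we have $\sum\Lambda_i=\tau G$, and so $\delta=\alpha_1+\alpha_2-\sigma$. The Cauchy--Schwarz inequality gives
\[2\kappa_x=\sum\|\Lambda_i\|^2-\delta^2\geq\alpha_1^2+\alpha_2^2+\beta_1^2+\beta_2^2-\delta^2.\]
Using $\beta_1^2+\beta_2^2\geq\sigma^2/2$, we obtain
\begin{equation}\label{kappa}
\kappa_x\geq\tfrac34\sigma^2+(\alpha_1-\sigma)(\sigma-\alpha_2).
\end{equation}

\step{Step 3. The bound $\sigma^2\geq4/g_C$.}
For $N\gg0$, the ideal $p_*\cO_W(-NG)$ generates $\cO_W(-NG)$. Take a local equation of $T$ as the coordinate $t$ on the chart at $x$. Let $\mathfrak a$ be the pull-back of this ideal to the smooth surface germ $\{t=0\}$. That germ has degree $g_C$ over $(T,x)$, while $S$ has degree $d$ over $T$. Hence $\mathfrak a$ has multiplicity $e(\mathfrak a)=g_CN^2\|G\|^2$.

Let $\ell$ be the log canonical threshold of $\mathfrak a$. By \eqref{jac}, the form $dy_1\wedge dy_2$ vanishes to order $b_1+b_2-1$ along each exceptional curve of $S$ over $x$. Log canonicity of $\mathfrak a^\ell$ thus implies $B_1+B_2\geq\ell NG$, and so $\sigma\geq\ell N\|G\|$. On a smooth surface, $\ell^2e(\mathfrak a)\geq4$ by the inequality of Corti and de Fernex--Ein--Musta\c t\u a \cite{dFEM}. Therefore $\sigma^2\geq4/g_C$.

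\step{Step 4. Conclusion.}
Lemma \ref{weights} gives $\alpha_2\leq\sigma$. If $\alpha_1\geq\sigma$, then $\kappa_x\geq\frac34\sigma^2\geq3/g_C$ by \eqref{kappa}. By Lemma \ref{weights}, this is the case when $C$ is a non-fixed flipping curve.

Otherwise $\sigma-\alpha_1$ and $\sigma-\alpha_2$ are non-negative with sum $\sigma-\delta>0$. Then
\[\kappa_x\geq\tfrac34\sigma^2-\tfrac14(\sigma-\delta)^2\geq\tfrac12\sigma^2\geq\frac2{g_C}.\]
For a flip $\delta>0$, so the middle inequality is strict. The theorem now follows from \eqref{local}.
\end{proof}

In the terminal case, a deformation makes the flipping curves non-fixed.

\begin{thm}\label{termflip}
Let $X\dashrightarrow X^+$ be a flip of a projective terminal threefold, and let $\mu_X$ be the largest index of a point on the flipping curves. Then
\[F(X)-F(X^+)\geq3\max\Big\{\sum_{C\subset\Exc f}(-K_X\cdot C),\ \frac1{\mu_X}\Big\}.\]
The left side equals $c_1(X^+)\cdot c_2(X^+)-c_1(X)\cdot c_2(X)$.
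\end{thm}
\begin{proof}
The last sentence is Theorem \ref{RR}.

\step{Step 1. Localization.}
We may treat one point $Q\in f(\Exc f)$ at a time. Its contributions depend only on the analytic germ $(Y,Q)$, because $X$ and $X^+$ are the $\operatorname{Proj}$ of the algebras $\bigoplus_{n\geq0}\cO_Y(\mp nK_Y)$. This germ is an isolated singularity. Every isolated singularity is algebraic \cite[Theorem 3.8]{Artin}, hence is the only singular point of some projective variety. So Theorem \ref{canflip}, with left side $F(X)-F(X^+)$, applies to analytic germs of terminal flips. We are also free to replace $Y$ by a projective compactification, smooth away from $Q$, of an \'etale neighborhood of $Q$.

\step{Step 2. Reduction to an irreducible curve} (cf. \cite[Section 8]{Kaw88}).
Let $X_i\to Y$ be small and projective with $X_i$ terminal, starting with $X_0=X$. A general hyperplane section of $X_i$ is finite over $Y$. \'Etale locally on $Y$ it splits into disjoint pieces, one through each of its points over $Q$. So after replacing $Y$, the curves over $Q$ are numerically independent, and each spans an extremal ray over $Y$. If one of them is $K_{X_i}$-negative, we flip it to get $X_{i+1}$.

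Shokurov's difficulty over $Q$ drops at each step, so we reach $X_n$ with $K_{X_n}$ nef over $Y$. The morphism $X_n\to X^+$ is small and crepant. It preserves $c_1\cdot c_2$, and hence $F$. By \eqref{tau}, a flip does not increase the $K$-degree of any curve which is not flipped. Thus each original curve $C$ is flipped at some step, and at that step its anti-canonical degree is at least $-K_X\cdot C$. The bound $3/\mu_X$ will come from the first step alone. We may therefore assume that $X$ is an analytic germ along one flipping curve $C\cong\bP^1$.

By \cite[Theorem 2.2]{KM92}, a general $\Theta\in|{-K_X}|$ is normal with Du Val singularities. If $C\not\subset\Theta$, then $-K_X\cdot C=\Theta\cdot C\geq1/\mu_X$, and Theorem \ref{canflip} finishes the proof. Suppose that $C\subset\Theta$.

\step{Step 3. A deformation.}
Let $\eta$ be a meromorphic $3$-form with divisor $-\Theta$. Near a general point of $C$ there are coordinates $(u,y,z)$, with $u$ ranging over $|u|<3$, such that
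\[\Theta=\{z=0\},\qquad C=\{y=z=0\},\qquad\eta=du\wedge dy\wedge dz/z.\]
(A unit factor in $\eta$ is removed by integrating it with respect to $y$.) Let $U_1$ and $U_2$ be thin neighborhoods in $X$ of the discs $\{|u|<2\}\subset C$ and $C\setminus\{|u|\leq1/2\}$. Write $y_i$ for the coordinate $y$ on $U_i$. For small $t$, reglue $U_1$ and $U_2$ near the annulus $1/2<|u|<2$ by
\[y_1=y_2+t/u,\]
keeping $u$ and $z$ unchanged. This gives a locally trivial deformation $X_t$ of the germ $X$. The gluing preserves $\eta$, so $\Theta$ deforms to $\Theta_t\in|{-K_{X_t}}|$.

By \cite[Theorem 11.7]{KM92}, $f$ deforms to contractions $X_t\to Y_t$, and their flips $X_t^+$ form a flat deformation of $X^+$. The basket of a terminal point is the set of quotient singularities on a general deformation of it \cite{YPG}, so $F$ is unchanged by small deformations. Hence
\[F(X_t)-F(X_t^+)=F(X)-F(X^+),\]
which is positive by Theorem \ref{canflip}. In particular, $X_t$ has a flipping curve. Every flipping curve $C_t$ is close to $C$, so it is homologous in the total space to $kC$ for an integer $k$. Comparing $K$-degrees, we get $k\geq1$.

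\step{Step 4. For $t\neq0$, the divisor $\Theta_t$ contains no flipping curve.}
The residue $\omega$ of $\eta$ is a holomorphic $2$-form on the orbifold $\Theta$. It equals $du\wedge dy$ in our coordinates. On a contractible neighborhood in $\Theta$ of the second disc, $\omega=d\xi$ for a smooth orbifold $1$-form $\xi$. Near the annulus, $\xi+y_2\,du$ is closed. Its integral over the circle $|u|=1$ in $C$ vanishes, by Stokes' theorem on the second disc. So it is exact.

Suppose that $C_t\subset\Theta_t$. Cut $C_t$ along the cycle $\zeta=C_t\cap\{|u|=\rho\}$, for a general $\rho$ near $1$. One piece lies in $U_1$ and the other in $U_2$. A holomorphic $2$-form vanishes on curves, so Stokes' theorem on the two pieces gives
\[\int_\zeta y_1\,du=0,\qquad\int_\zeta y_2\,du=-\int_\zeta\xi=0.\]
But the difference of these integrals is $t\int_\zeta du/u=2\pi ikt$, because $C_t\cdot\{u=0\}=k$. This is a contradiction.

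Thus all flipping curves of $X_t$ are non-fixed, and Theorem \ref{canflip} gives
\[F(X)-F(X^+)\geq3\,(-K_{X_t}\cdot C_t).\]
Finally, $-K_{X_t}\cdot C_t=k\,(-K_X\cdot C)$. Also $-K_{X_t}\cdot C_t=\Theta_t\cdot C_t\geq1/\mu_X$, since $X_t$ has the same singularities as $X$.
\end{proof}

\begin{ex}\label{toric}
Let $\bC^*$ act on $\bC^4$ with weights $w=(a_1,a_2,-b_1,-b_2)$, where $a_i,b_i>0$ and no three weights have a common factor. Let $X$ and $X^+$ be the quotients of $(\bC^2\setminus0)\times\bC^2$ and $\bC^2\times(\bC^2\setminus0)$, compactified torically over a common $Y$. Let $D$ have weight one, and let $e_k$ be the elementary symmetric functions of $w$.

Modulo pull-backs from $Y$, the four coordinate divisors $D_i$ are $w_iD$. Locally $D_1\cdot D_3\cdot D_4$ is $1/a_2$ on $X$ and $0$ on $X^+$, so $D^3-(D^+)^3=1/e_4$. The class $\hc$ is the second symmetric function of the toric divisors. Therefore
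\[\Delta(D)=-e_2/e_4,\qquad\Delta(-K_X)=-e_1e_2/e_4.\]
\begin{enumerate}
\item Take $w=(r,1,-a,a-r)$ with $0<a<r$ coprime. This is a terminal flip with $-K_X\cdot C=1/\mu_X=1/r$, and $\Delta(-K_X)=\frac1a+\frac1{r-a}-\frac1r$. For $r=2$, Francia's flip, Theorem \ref{termflip} is an equality. For $r=2a+1\to\infty$ we have $r\Delta(-K_X)\to3$, so the constant cannot be improved for large indices either.
\item The Atiyah flop $w=(1,1,-1,-1)$ gives equality in Theorem \ref{canflip}.
\item For $w=(5,4,-1,-1)$ we get a klt flip with isolated singularities and $\Delta(-K_X)=-21/20$.
\item For $w=(3,3,-1,-2)$, the threefold $X$ is canonical and Gorenstein, while $X^+$ acquires a point $\frac12(1,1,1)$. So the basket sum $F$ goes up, although $\Delta(-K_X)=7/6$. Hence $\hc$ cannot be replaced in Theorem \ref{canflip} by the class $c_2$ of a terminal crepant model.
\end{enumerate}
\end{ex}

\section{Divisorial contraction to a curve}

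In this section Proposition \ref{key} is applied on the target of the contraction. The sign comes from an elementary fact about ruled surfaces.

\begin{lem}\label{ruled}
Let $V\to B$ be a morphism from a smooth projective surface onto a smooth curve, with general fiber $\bP^1$. Let $A$ be a relatively nef $\bQ$-divisor of degree one on the fibers. Then $(K_{V/B}+A)\cdot A\geq0$.
\end{lem}
\begin{proof}
Obtain $V$ from a $\bP^1$-bundle $V_0$ by blowing up points, and let $\Gamma_i$ be the total transforms of the exceptional curves. Write $A=A_0-\sum m_i\Gamma_i$, with $A_0$ pulled back from $V_0$. Since $\Gamma_i$ is an effective part of a fiber, $m_i=A\cdot\Gamma_i$ lies in $[0,1]$. Numerically $A_0$ is a section plus a multiple of a fiber, so $(K_{V_0/B}+A_0)\cdot A_0=0$ by adjunction. Hence $(K_{V/B}+A)\cdot A=\sum m_i(1-m_i)\geq0$.
\end{proof}

\begin{thm}\label{div}
Let $f\colon X\to Y$ be a birational morphism of projective klt threefolds. Suppose that $-K_X$ is $f$-ample, that $\Exc f$ is a prime divisor $E$ mapping onto a curve $\Gamma$, and that $X$ is smooth along a general fiber of $E\to\Gamma$. Then
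\[c_1(X)\cdot\hc(X)\leq c_1(Y)\cdot\hc(Y).\]
\end{thm}
\begin{proof}
Along a dense open subset $\Gamma^\circ\subset\Gamma$, both $Y$ and $\Gamma$ are smooth and $f$ is the blow-up of $\Gamma$. Put $E^\circ=f^{-1}(\Gamma^\circ)$. Near $E^\circ$ there is an exact sequence
\[0\to f^*\Omega_Y\to\Omega_X\to\cQ\to0,\qquad\cQ=\Omega_{E^\circ/\Gamma^\circ}.\]
Call the finitely many curves in $E\setminus E^\circ$ \emph{special}. Put $A=-K_X$, and fix a very ample divisor $L=mA+f^*H$, where $m>0$ and $mK_X$, $mK_Y$, $H$ are Cartier. The preimage of a general hyperplane section of $Y$ is its blow-up at its points on $\Gamma$. By linearity,
\begin{equation}\label{blow}
\hc(X)\cdot f^*H=\hc(Y)\cdot H+H\cdot\Gamma.
\end{equation}

\step{Step 1. A general one-form.}
Choose an ample Cartier divisor $M$ such that the twist $\Omega_X(M)$ of the sheaf of K\"ahler differentials is globally generated. Let $\omega$ be a general section. It pulls back to a nonzero form on each special curve and on each curve in $\operatorname{Sing}X$. Hence it has only finitely many zeros, also when computed on the charts. Its image in $\cQ(M)$ vanishes along a smooth curve in $E^\circ$, whose closure we call $\Phi$.

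By semistable reduction, there are a finite cover $B\to\Gamma$ of some degree $n$, a smooth projective surface $V\to B$ with reduced fibers, and a morphism $\rho\colon V\to E$ which over $\Gamma^\circ$ is the base change. The form $\omega$ gives a section of $K_{V/B}+\rho^*M$. This section does not vanish along a fiber component that dominates a special curve, because the component is reduced and $\omega$ is nonzero on it. So its divisor pushes forward to $n\Phi$, and
\begin{equation}\label{Phi}
n\,\Phi\cdot L=(K_{V/B}+\rho^*M)\cdot\rho^*L.
\end{equation}

\step{Step 2. A flag.}
Take adapted covers $\hat X\to X$ and $\hat Y\to Y$ with the same function field, of degree $d$. Let $T\in|L|$ be general, and put $R=E|_T$. Containing a given curve imposes at least two conditions on $|L|$, so $T$ contains no contracted curve. Thus the preimage $\hat T$ is the normalization of a prime Cartier divisor on $\hat Y$, namely the pull-back of $f(T)\sim-mK_Y+H$. The surface $T$ meets $\Phi$ transversally in a set $\Pi\subset E^\circ$ of $\Phi\cdot L$ points.

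The form $\omega$ spans a line subbundle $N_1=\cO(-M)$ of $\hat\Omega_X|_{\hat T}$. A general section of a high twist of the quotient has no zeros over $R$. After a normalized blow-up of $\hat T$ away from $R$, it completes $N_1$ to a flag of subbundles, with quotients $N_1,N_2,N_3$. Over $R\cap E^\circ$, the bundle $N_1$ maps onto $\cQ$ except over $\Pi$. By generality, the rank two member of the flag maps onto $\cQ$ over $\Pi$ as well.

Let $S\to\hat T$ be the normalized blow-up of the pull-back of the ideal of $\Pi\subset T$. Let $\Xi$ be the resulting Cartier divisor, so that $\Xi^2=-d\,\Phi\cdot L$. We claim that the same flag defines for $\hat\Omega_Y$ on $S$ the classes
\[L_1=N_1-R+\Xi,\qquad L_2=N_2-\Xi,\qquad L_3=N_3.\]
Only finitely many points of $S$ lie over the special curves, so it suffices to check this over a neighborhood of $E^\circ$. There $\Omega_X=\langle e_1,e_2,e_3\rangle$ and $f^*\Omega_Y=\langle ze_1,e_2,e_3\rangle$ locally, where $z$ defines $E$. Write $\omega=\sum h_ie_i$ on $T$. As a section of $f^*\Omega_Y$, the form $z\omega$ has zero ideal $(h_1,zh_2,zh_3)=(h_1,z)$, which is the ideal of $\Pi$. This gives $L_1$. If $\omega,\omega'$ is a local basis of the rank two member, then $z\,\omega\wedge\omega'$ is a nowhere vanishing section of $\bigwedge^2f^*\Omega_Y$. So $L_1+L_2=N_1+N_2-R$. Taking determinants gives $L_3$.

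\step{Step 3. Conclusion.}
We apply Proposition \ref{key} to $\hat\Omega_Y$ and divide by $d$. Since $N_2+N_3=K_X+M$, we get
\begin{align*}
\hc(Y)\cdot(-mK_Y+H)-\hc(X)\cdot L&\geq\Phi\cdot L-E\cdot L\cdot(K_X+M)\\
&=\tfrac1n(K_{V/B}+\rho^*A)\cdot\rho^*L\\
&=\tfrac mn(K_{V/B}+\rho^*A)\cdot\rho^*A-H\cdot\Gamma.
\end{align*}
The first equality is \eqref{Phi}. The second holds because $K_{V/B}+\rho^*A$ has degree $-1$ on the fibers. By \eqref{blow} the terms containing $H$ cancel, and Lemma \ref{ruled} completes the proof.
\end{proof}

\begin{rem}
The smoothness assumption is automatic for terminal $X$, and it cannot be dropped. Let $S$ be the $(1,2)$-weighted blow-up of a point of $\bP^2$, so that $c_1(S)^2+\hc(S)=7+\frac72$. If $\Gamma$ has genus two, the contraction $S\times\Gamma\to\bP^2\times\Gamma$ lowers $c_1\cdot\hc$ from $-21$ to $-24$.
\end{rem}

\section{Nef anti-canonical divisor}

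In this section $X_0$ is a projective canonical threefold with $-K_{X_0}$ nef. Let $\varphi\colon X_0\dashrightarrow Y$ be a \emph{birational contraction} to a normal $\bQ$-factorial projective threefold, that is, a birational map whose inverse contracts no divisor. Replacing $X_0$ by a small $\bQ$-factorialization, we assume that it is $\bQ$-factorial.

\begin{lem}\label{inherit}
The following hold.
\begin{enumerate}
\item $Y$ is canonical. The class $-K_Y$ lies in the closed movable cone and is negative on only finitely many curves.
\item Every torsion-free quotient of the tangent sheaf $\cT_Y$ has pseudo-effective first Chern class.
\item For every big $\bQ$-divisor $D$ there are $\epsilon>0$ and a klt pair $(Y,B)$ with $K_Y+B\sim_\bQ\epsilon D$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p\colon W\to X_0$ and $q\colon W\to Y$ be a common resolution. Put $P=-p^*K_{X_0}$ and $J=K_W+P$. Then $P$ is nef, and $J$ is effective and $p$-exceptional, hence $q$-exceptional.

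(1) By the negativity lemma, $-q^*K_Y=P+G$ with $G$ effective and $q$-exceptional. So $K_W-q^*K_Y=J+G\geq0$, and $-K_Y$ is non-negative on every curve not contained in $q(\Exc q)$. For $H_0$ ample on $X_0$, the classes $\varphi_*(-K_{X_0}+\epsilon H_0)$ are movable and tend to $-K_Y$.

(2) By \cite[Theorem 1.4]{Ou}, every torsion-free quotient of $\cT_{X_0}$ has non-negative degree on all movable curve classes. Its first Chern class is therefore pseudo-effective \cite{BDPP}. A torsion-free quotient of $\cT_Y$ determines one of $\cT_{X_0}$. Since $\varphi^{-1}$ is an open immersion outside codimension two, their first Chern classes correspond under $\varphi_*$.

(3) Write $D\sim_\bQ A+N$ with $A$ ample and $N\geq0$. Choose a rational $\epsilon>0$ such that $(W,\epsilon q^*N)$ is klt. As $P+\epsilon q^*A$ is nef and big, it is $\bQ$-linearly equivalent to some $B'\geq0$ with $(W,\epsilon q^*N+B')$ klt. Then $K_W-J+\epsilon q^*N+B'\sim_\bQ\epsilon q^*D$. So $B=\epsilon N+q_*B'$ has the required properties.
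\end{proof}

The next lemma follows Miyaoka's argument \cite{Miya}. Rousseau and Taji \cite[Section 5]{RT} extended that argument to sheaves with movable determinant. We give the details because our singularities need not be isolated.

\begin{lem}\label{pseff}
We have $\hc(Y)\cdot H\geq0$ for every nef $\bQ$-divisor $H$.
\end{lem}
\begin{proof}
We may assume that $H$ is very ample. The form $(x,y)=x\cdot y\cdot H$ satisfies the Hodge index theorem. Call a $\bQ$-divisor $\Lambda$ \emph{admissible} if it is ample on a general member of $|H|$. Then $\Lambda\cdot H$ is a movable curve class. We speak of $\Lambda$-semistability with respect to this class; Harder--Narasimhan filtrations exist by \cite{GKP}.

For a torsion-free sheaf $\cG$ put $\psi(\cG)=(c_1(\cG)^2-2\hc(\cG))\cdot H$. Passing to the reflexive hull on a surface does not lower the second Chern character. Hence $\psi(\cG)\leq\psi(\cG')+\psi(\cG/\cG')$ for every saturated subsheaf $\cG'$. We claim that if $\cG$ is $\Lambda$-semistable of rank $r$ for an admissible $\Lambda$, then
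\begin{equation}\label{BG}
\psi(\cG)\leq\tfrac1r\,(c_1(\cG),c_1(\cG)).
\end{equation}
For $H$-semistable $\cG$ this is the orbifold Bogomolov inequality (cf. \cite[Theorem 6.1]{GKPT}). Otherwise we use induction on $r$. By Grothendieck's lemma, the saturated subsheaves of larger $H$-slope have only finitely many numerical first Chern classes. So for some admissible $\Lambda'$ on the segment from $\Lambda$ to $H$, the sheaf $\cG$ is $\Lambda'$-semistable and has a proper saturated subsheaf $\cG'\neq0$ of the same slope. Both $\cG'$ and $\cG''=\cG/\cG'$ are $\Lambda'$-semistable. Let $r',r''$ be their ranks, and put $\xi=c_1(\cG')/r'-c_1(\cG'')/r''$. By induction,
\[\psi(\cG)\leq\tfrac1r\,(c_1(\cG),c_1(\cG))+\tfrac{r'r''}r\,(\xi,\xi).\]
Since $(\xi,\Lambda')=0$, we have $(\xi,\xi)\leq0$. This proves \eqref{BG}.

Put $c=-K_Y$ and $\Lambda=c+\epsilon H$ with $\epsilon>0$ rational. By Lemma \ref{inherit}(1), $\Lambda$ is admissible. Let $x_i$ be the first Chern classes of the Harder--Narasimhan quotients of $\cT_Y$. The smallest slope is non-negative by Lemma \ref{inherit}(2), so all $(x_i,\Lambda)\geq0$. By \eqref{BG} and the Hodge index theorem,
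\[\psi(\cT_Y)\leq\sum_i\frac{(x_i,\Lambda)^2}{(\Lambda,\Lambda)}\leq\frac{(c,\Lambda)^2}{(\Lambda,\Lambda)}\leq(c,\Lambda).\]
That is, $2\hc(Y)\cdot H\geq-\epsilon\,(c,H)$. Now let $\epsilon\to0$.
\end{proof}

Theorem \ref{canflip} now takes us from nef divisors to movable ones.

\begin{thm}\label{movable}
Let $X_0$ be a projective canonical threefold with $-K_{X_0}$ nef, and let $X_0\dashrightarrow Y$ be a birational contraction to a normal $\bQ$-factorial projective threefold. Then $\hc(Y)\cdot D\geq0$ for every $D$ in the closed movable cone of $Y$. In particular,
\[c_1(Y)\cdot\hc(Y)\geq0,\]
and $F(Y)\leq24\chi(\cO_Y)$ if $Y$ is terminal.
\end{thm}
\begin{proof}
By continuity, we may assume that $D$ is a big $\bQ$-divisor with a multiple that has no fixed component. Choose $B$ as in Lemma \ref{inherit}(3), and run the $(K_Y+B)$-minimal model program, which terminates in dimension three. Every $D$-negative curve lies in the stable base locus of $D$, so all steps are small. We get a sequence
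\[Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_n\]
such that the transform $D_n$ is nef. Each $Y_i$ is again a $\bQ$-factorial birational contraction of $X_0$. So it is canonical by Lemma \ref{inherit}(1).

Each step has relative Picard number one. According to the sign of $K_{Y_i}$ on the contracted ray, it is a flip, a flop, or the inverse of a flip. Modulo pull-backs from the base, all divisors are proportional. In each of the three cases, Theorem \ref{canflip} therefore says that $\hc\cdot D$ is larger on the side where $D$ is relatively negative. Hence
\[\hc(Y)\cdot D\geq\hc(Y_1)\cdot D_1\geq\cdots\geq\hc(Y_n)\cdot D_n\geq0,\]
where the last inequality is Lemma \ref{pseff} for $Y_n$. The remaining assertions follow from Lemma \ref{inherit}(1) and Theorem \ref{RR}.
\end{proof}

A composition of flips and divisorial contractions is a birational contraction. So the answer to Question \ref{Qnef} is affirmative.

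\end{document}
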